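\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Second-Order $\Gamma$-Limit for the Cahn--Hilliard Functional with Dirichlet Boundary Conditions in Nonsmooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the second-order $\Gamma$-limit of the Cahn--Hilliard functional in Lipschitz domains, for Dirichlet data separated from one well and in the absence of interfaces. The mean curvature formula of Fonseca, Kreutz, and Leoni holds as soon as the unit normal and the datum belong to $H^{1/2}$. We characterize the families of data for which it holds and, for constant data, the simply connected planar domains. If the normal has bounded variation, as in every convex domain, the $\Gamma$-limit contains an additional energy carried by the edges.
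\end{abstract}

\section{Introduction}

We are interested in the behavior as $\e\to0^+$ of the Cahn--Hilliard energy
\begin{equation}\label{F}
F_\e(u):=\int_\Omega(W(u)+\e^2|\nabla u|^2)\,dx,\qquad u\in H^1(\Omega),\quad \tr u=g_\e\text{ on }\pO.
\end{equation}
Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded connected Lipschitz domain with inward unit normal $\nu$, and $g_\e\in H^{1/2}(\pO)$. The potential $W\ge0$ has two nondegenerate zeros $a<b$ (see \eqref{W}). Integrals over $\pO$ are taken with respect to $\cH^{N-1}$. Set
\[
\Psi(s):=2\int_s^bW^{1/2}(t)\,dt,\qquad C_W:=\Psi(a),\qquad M(s):=\int_s^b\frac{\Psi(t)}{W^{1/2}(t)}\,dt .
\]
If $g_\e\to g$, the leading term is described by the functional
\[
\cF^{(1)}(u):=C_W\operatorname{P}(\{u=a\};\Omega)+\int_{\pO}|\Psi(\tr u)-\Psi(g)|,\qquad u\in BV(\Omega;\{a,b\}),
\]
of Owen, Rubinstein, and Sternberg \cite{ORS}, who built on \cite{MM}. The next term at the constant state $b$, in the sense of Anzellotti and Baldo \cite{AB}, is the $\Gamma$-limit $\cF^{(2)}$ in $L^1(\Omega)$ of
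\[
\cF^{(2)}_\e(u):=\frac1{\e^2}F_\e(u)-\frac1\e\int_{\pO}\Psi(g),
\]
where $\cF^{(2)}_\e:=\infty$ on functions that are not admissible in \eqref{F}.

Fonseca, Kreutz, and Leoni \cite[Theorem 1.1]{FKL1} proved that
\begin{equation}\label{FKL}
\cF^{(2)}(b)=\int_{\pO}\kappa\,M(g),\qquad\kappa:=\dv_{\pO}\nu
\end{equation}
(see \eqref{moments} for their expression of $M$). They assume that $\pO$ is of class $C^{2,d}$, that $b$ is the unique minimizer of $\cF^{(1)}$, and that, for some $\gamma>1$,
\begin{equation}\label{FKLdata}
a<\alpha_-\le g_\e\le b,\quad |g_\e-g|\le C\e^\gamma,\quad(\e|\log\e|)^{1/2}\int_{\pO}|\nabla_{\pO}g_\e|^2\to0 .
\end{equation}
The case $W(s)=s^2$ goes back to \cite{ABO}. Data that reach the well $a$ are studied in \cite{FKL2}. Colasanto and Steinke \cite{CS} treat subquadratic wells, with $\pO$ and $g$ of class $C^2$, and ask what happens for less regular data. The proofs in \cite{FKL1,FKL2,CS} slice $\Omega$ along normal segments. This requires bounded curvature and data $g_\e\in H^1(\pO)$.

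Our purpose is to find how much regularity \eqref{FKL} really needs, and what replaces it in domains with edges. Let
\[
q(y):=\lim_{r\to0^+}\sup\Big\{\frac{\int_{\pO}|f|}{\int_\Omega|\nabla f|}:\ 0\ne f\in W^{1,1}(\Omega),\ f=0\text{ outside }B(y,r)\Big\}
\]
be the local trace constant of Anzellotti and Giaquinta \cite{AG}. We assume that
\begin{equation}\label{data}
g_-\le g_\e\le b,\qquad\|g_\e-g\|_{L^1(\pO)}=o(\e),
\end{equation}
where $g_-:\pO\to(a,b]$ is continuous and
\begin{equation}\label{trace}
q(y)\,\big(2\Psi(g_-(y))-C_W\big)<C_W\quad\text{for all }y\in\pO .
\end{equation}
Condition \eqref{trace} is automatic in $C^1$ domains, and in general it is necessary up to the case of equality (Remark \ref{rem trace}). We measure the roughness of a datum and of the domain at scale $\e$ by
\[
[g]_\e^2:=\iint_{|y-y'|<\e}\frac{|g(y)-g(y')|^2}{|y-y'|^N},\qquad
\omega_\e:=\frac1{\e^N}\iint_{|y-y'|<\e}|\nu(y)-\nu(y')|^2,
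\]
where $y,y'$ range over $\pO$.

If $\nu\in H^{1/2}(\pO)$, the mean curvature acts on $\varphi\in H^{1/2}\cap L^\infty(\pO)$ by
\begin{equation}\label{pairing}
\langle\kappa,\varphi\rangle:=\mathcal B(X,Z):=\int_\Omega\Big(\sum_{i,j}\partial_iX_j\,\partial_jZ_i-\dv X\dv Z\Big)dx,
\end{equation}
where $X,Z\in H^1(\Omega;\R^N)$ are any fields with traces $\nu$ and $\varphi\nu$. In $C^2$ domains this equals $\int_{\pO}\kappa\varphi$ (see \eqref{reilly}).

\begin{theorem}\label{thm main}
Assume that $\nu$ and $g$ belong to $H^{1/2}(\pO)$ and that \eqref{data}, \eqref{trace}, and \eqref{W} hold. Then the $\Gamma$-limit of $\cF^{(2)}_\e$ at $b$ exists and is given by
\[
\cF^{(2)}(b)=\langle\kappa,M(g)\rangle
\]
if and only if $[g_\e]_\e\to0$. In particular, this is the case if $g_\e=g$.
\end{theorem}

The hypotheses \eqref{FKLdata} give $[g_\e]_\e^2\le C\e\|g_\e\|_{H^1}^2\to0$ and $\|g-g_\e\|_{L^2}+\e\|g_\e\|_{H^1}\le C\e^{3/4}$, so that $g\in H^{1/2}$ by interpolation. Thus Theorem \ref{thm main} contains \eqref{FKL}.

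An edge prevents $\nu$ from being in $H^{1/2}$. We write $\nu\in BV$ if $\Omega$ is locally of the form $\{x_N>f(x')\}$, with $f$ Lipschitz and $\nabla f\in BV$. Convex domains and Lipschitz polyhedra have this property. Let $J\subset\pO$ be the approximate jump set of $\nu$. At $y\in J$ the blow-up of $\Omega$ is congruent to $\Sigma_{\theta(y)}\times\R^{N-2}$, where $\Sigma_\theta\subset\R^2$ is the open sector with vertex $0$ and angle $\theta\in(0,2\pi)$. Let $\kappa^d$ be the diffuse part of the mean curvature. In a chart it is the measure $\nu_N^{-1}\sum_{i<N}\widetilde D_i\nu_i$, where $\widetilde D$ is the sum of the absolutely continuous and Cantor parts of the derivative, and $\nu$ is the precise representative. For $a<\alpha\le b$, let $z_\alpha$ solve
\begin{equation}\label{ode}
z_\alpha'=W^{1/2}(z_\alpha),\qquad z_\alpha(0)=\alpha .
\end{equation}
With $U_0:=z_\alpha(\dist(\cdot,\partial\Sigma_\theta))$, we define
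\begin{align*}
\mathcal R(U)&:=\lim_{R\to\infty}\Big[\int_{\Sigma_\theta\cap B_R}(W(U)+|\nabla U|^2)\,dx-2R\,\Psi(\alpha)\Big],\\
\Theta(\theta,\alpha)&:=\inf\{\mathcal R(U_0+v):\ v\in C_c^\infty(\Sigma_\theta)\}.
\end{align*}

\begin{theorem}\label{thm edges}
Assume that $\nu\in BV$, that $g$ is continuous, that $[g_\e]_\e\to0$, and that \eqref{data}, \eqref{trace}, and \eqref{W} hold. Then the $\Gamma$-limit of $\cF^{(2)}_\e$ at $b$ exists, is finite, and is given by
\begin{equation}\label{edge formula}
\cF^{(2)}(b)=\int_{\pO}M(g)\,d\kappa^d+\int_J\Theta(\theta(y),g(y))\,d\cH^{N-2}(y).
\end{equation}
Moreover, $\Theta(\theta,\alpha)<(\theta-\pi)M(\alpha)$ whenever $\theta\ne\pi$ and $a<\alpha<b$.
\end{theorem}

The number $(\theta-\pi)M(\alpha)$ is what \eqref{FKL} assigns to a rounded edge. Hence \eqref{edge formula} cannot be obtained by smoothing the domain.

\begin{corollary}\label{cor}
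In the setting of Theorem \ref{thm main} or \ref{thm edges}, suppose that $[g_\e]_\e\to0$ and that $b$ is the unique minimizer of $\cF^{(1)}$. Then $\cF^{(2)}(u)=\infty$ for $u\ne b$, and
\begin{equation}\label{expansion}
\min F_\e=\e\int_{\pO}\Psi(g)+\e^2\cF^{(2)}(b)+o(\e^2).
\end{equation}
\end{corollary}

Both theorems come from an estimate that holds in every Lipschitz domain. Define an averaged normal and an averaged curvature by
\[
\nu_\e(x):=\int_{\pO}\nu\,p_x,\qquad\kappa_\e:=\dv_{\pO}\nu_\e,
\]
where $p_x(y)$ is the probability density on $\pO$ proportional to $\exp(-\sqrt{1+|x-y|^2/\e^2})$. For $\eta_*>0$, let
\[
m_\e(g):=\min\{\e^{-2}F_\e(u):\ u\in H^1(\Omega),\ \tr u=g,\ \|u-b\|_{L^1(\Omega)}\le\eta_*\}.
\]

\begin{theorem}\label{thm estimate}
Assume \eqref{trace} and \eqref{W}. There are $\eta_*,\e_0,c,C>0$, depending only on $\Omega$, $W$, and $g_-$, such that
\[
c[g]_\e^2-C\omega_\e\le m_\e(g)-\frac1\e\int_{\pO}\Psi(g)-\int_{\pO}\kappa_\e M(g)\le C[g]_\e^2+C\omega_\e
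\]
for all $0<\e<\e_0$ and all $g\in H^{1/2}(\pO)$ with $g_-\le g\le b$.
\end{theorem}

In the plane the error $\omega_\e$ is of the exact order, for each individual domain.

\begin{theorem}\label{thm plane}
Let $\Omega\subset\R^2$ be simply connected, let $a<\alpha<b$, and assume \eqref{W} and \eqref{trace} with $g_-\equiv\alpha$. Then there are $c,C>0$ such that, for all small $\e$,
\[
-C\omega_\e\le m_\e(\alpha)-\frac1\e\Psi(\alpha)\cH^1(\pO)+2\pi M(\alpha)\le-c\,\omega_\e .
\]
In particular, $\cF^{(2)}(b)=-2\pi M(\alpha)$ for $g_\e\equiv\alpha$ if and only if $\omega_\e\to0$.
\end{theorem}

\begin{remark}
Theorem \ref{thm main} covers $C^{1,s}$ domains with $s>1/2$, and this range is optimal. Suppose that a planar boundary contains the graph over $[0,2\pi]$ of a primitive of $\sum_k2^{-ks}\cos(2^kx)$. Parseval's identity gives $\omega_\e\ge c\e^{2s-1}$. Hence the formula fails for $s=1/2$, and for $s<1/2$ even the scale $\e^2$ is wrong.
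\end{remark}

\begin{remark}\label{rem trace}
If $\pO$ is near $y$ a graph with Lipschitz constant $L$, then $q(y)\le\sqrt{1+L^2}$. So in $C^1$ domains \eqref{trace} follows from $g_->a$. The same is true if $N=2$ and $\nu\in H^{1/2}$. Indeed, an $H^1$ extension $Z$ of $\nu$ with $|Z|\le1$ gives
\[
\int_{\pO}|f|=-\int_\Omega\dv(|f|Z)\le\big(1+C\|\nabla Z\|_{L^2(\Omega\cap B(y,r))}\big)\int_\Omega|\nabla f|
\]
for $f$ vanishing outside $B(y,r)$. In any Lipschitz domain, \eqref{trace} holds if $\Psi(g_-)\le C_W/2$, and so under the hypothesis of \cite[Proposition 2.5]{FKL1}. At a convex corner $q=1/\sin(\theta/2)$, and \eqref{trace} is the condition of Concus and Finn \cite{CF}.

Conversely, let $g$ be continuous with $q(y)(2\Psi(g(y))-C_W)>C_W$ at some $y$. The coarea formula yields arbitrarily small sets near $y$ on which replacing $b$ by $a$ lowers $\cF^{(1)}$, so $b$ is not even a local minimizer. We do not treat the case of equality in \eqref{trace}, nor data that reach $a$.
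\end{remark}

Corner layers for semilinear equations in convex polygons were constructed by Kellogg and Kopteva \cite{KK}. Corner terms are also known for the heat content of polygons \cite{BS} and in surface superconductivity \cite{CG}; see \cite{DM} for a related expansion for sets of positive reach.

Our proofs use neither normal slices nor regularity of minimizers. We add to the energy density the divergence of
\[
\e^{-1}\Psi(u)X+M(u)\big(X\dv X-(X\cdot\nabla)X\big),\qquad X=\nu_\e .
\]
The first term is the calibration of Modica and Mortola \cite{MM}. The second involves the null Lagrangian behind Reilly's formula \cite{R}, and it cancels all errors that are linear in $\nabla X$. The second well is handled by a weighted trace inequality. At the edges we use a blow-up argument in the spirit of \cite{FM} and De Giorgi's choice of cut-off functions.

Section \ref{sec prelim} collects facts about $W$ and $\pO$. Section \ref{sec layer} contains the calibration and the proof of Theorem \ref{thm estimate}, and Section \ref{sec wedge} the analysis of the edges. Theorems \ref{thm main} and \ref{thm edges} are proved in Section \ref{sec gamma}, and Theorem \ref{thm plane} in Section \ref{sec plane}.

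\section{Preliminaries}\label{sec prelim}

Our only hypothesis on the potential is
\begin{equation}\label{W}
W\in C^2(\R;[0,\infty)),\quad W^{-1}(\{0\})=\{a,b\},\quad W''(a)>0,\quad W''(b)>0 .
\end{equation}
Truncation at $a$ and $b$ does not increase the energy. We may therefore assume that competitors take values in $[a,b]$ and, modifying $W$ outside $[a,b]$, that $W''$ is bounded. Unless we indicate otherwise, $c,C>0$ depend only on $\Omega$, $W$, $g_-$, and $\e$ is small in terms of these data.

The function $w:=W^{1/2}$ belongs to $C^1([a,b])$. On $[a,b]$, $\Psi(s)$ is comparable to $(b-s)^2$, and $W$ is comparable to $\Psi(C_W-\Psi)$. Since $\Psi(z_\alpha)'=-2W(z_\alpha)$ and $M(z_\alpha)'=-\Psi(z_\alpha)$, we have
\begin{equation}\label{moments}
\int_0^\infty2W(z_\alpha(t))\,dt=\Psi(\alpha),\qquad\int_0^\infty2W(z_\alpha(t))\,t\,dt=M(\alpha).
\end{equation}

\begin{proposition}\label{prop flow}
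The map $z(\alpha,t):=z_\alpha(t)$ is of class $C^1$ on $[a,b]\times\R$, and $w(z)=w(\alpha)\partial_\alpha z$. For each $\eta_0>0$ there are $c_0,C>0$ such that, if $\Psi(\alpha)\le C_W-\eta_0$ and $t\ge0$, then
\begin{gather*}
\Psi(z)\le\Psi(\alpha)e^{-c_0t},\qquad W(z)+|\partial_\alpha z|^2\le Ce^{-c_0t},\\
M(\alpha)+M'(\alpha)^2\le C\Psi(\alpha),\qquad|M'(\alpha)|\le C|\Psi'(\alpha)|.
\end{gather*}
\end{proposition}

\begin{proof}
Both $w(z)$ and $w(\alpha)\partial_\alpha z$ solve the linearization of \eqref{ode} with initial value $w(\alpha)$. On $\{\Psi\le C_W-\eta_0\}$ the functions $W$ and $\Psi$ are comparable. This gives $\Psi(z_\alpha)'\le-c_0\Psi(z_\alpha)$, and the other estimates follow.
\end{proof}

Condition \eqref{trace} enters only through the next lemma.

\begin{lemma}\label{lem AH}
There are $\eta_0>0$, $\lambda<1$, and Lipschitz functions $A,H$ on $\overline\Omega$ such that $\eta_0\le A\le C_W-\eta_0$, $H\ge\eta_0$, $A>\Psi(g_-)$ on $\pO$, and
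\begin{gather}
|H-s|\le\lambda(C_W-s)\quad\text{for }0\le s\le A,\label{H1}\\
\int_{\pO}H|f|\le\lambda C_W\int_\Omega|\nabla f|+C\int_\Omega|f|\quad\text{for }f\in W^{1,1}(\Omega).\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
The function $q$ is bounded and upper semicontinuous. Hence $\max q\,(2\Psi(g_-)-C_W)^+<C_W$. Choose a Lipschitz $A:\overline\Omega\to(0,C_W)$ slightly larger than $\Psi(g_-)$ on $\pO$, and a small $\eta_0\le\min\{A,C_W-A\}$, so that $H:=(2A-C_W)^++\eta_0$ satisfies $\max qH<C_W$. Take $\lambda<1$ such that $\lambda C_W$ exceeds both $\max qH$ and $C_W-\eta_0$.

We have $H\le C_W-\eta_0$ and $|H-A|=\min\{A,C_W-A\}-\eta_0$. So \eqref{H1} holds for $s=0$ and $s=A$, and by convexity in between. Inequality \eqref{H2} follows from the definition of $q$ and a partition of unity.
\end{proof}

We use the standard collar of a Lipschitz domain (see \cite{HMT}). There are $V\in C_c^\infty(\R^N;\R^N)$, with $V\cdot\nu\ge1$ a.e.\ on $\pO$, and $\tau_0>0$ with the following property. If $\Phi_t(x):=x+tV(x)$, then $(y,t)\mapsto\Phi_t(y)$ is bi-Lipschitz from $\pO\times[0,\tau_0)$ onto a neighborhood of $\pO$ in $\overline\Omega$, which we call the collar. We denote the inverse map by $(y(x),\tau(x))$ and set $\tau:=\tau_0$ outside the collar. Then $\Phi_t(\Omega)=\{\tau>t\}$ for $t<\tau_0$, and $\tau$ is comparable to $\delta:=\dist(\cdot,\pO)$. Differentiating $x=y+\tau V(y)$ and multiplying by $\nu(y)$, we find
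\begin{equation}\label{grad tau}
(V(y)\cdot\nu(y))\,\nabla\tau=\nu(y)+O(\tau)\quad\text{a.e.\ in the collar.}
\end{equation}
We fix $\tau_0$ so small that
\begin{equation}\label{tau0}
\Psi(g_-(y'))\le A(x)\quad\text{if $x$ is in the collar and }|y'-y(x)|\le\tau_0 .
\end{equation}

From now on we write
\[
X:=\nu_\e,\qquad Y:=X\dv X-(X\cdot\nabla)X,\qquad\rho:=\tau\max\{V\cdot X,1\}.
\]
The function $\rho$ is a substitute for the distance. The errors will be measured by
\[
\beta(x)^2:=\tau(x)^2+\int_{\pO}|\nu-\nu(y(x))|^2p_x=\tau(x)^2+2\big(1-X(x)\cdot\nu(y(x))\big)
\]
in the collar, and $\beta:=1$ outside.

\begin{lemma}\label{lem normal}
We have $|X|\le1$ and
\begin{equation}\label{X}
1-|X|^2+\e\big|\nabla|X|^2\big|+\e^2|\nabla X|^2\le C\beta^2 .
\end{equation}
In the collar, $|X-\nu(y)|\le\beta$ and
\begin{equation}\label{rho}
|\nabla\rho-X|\le C(1+\tau/\e)\beta .
\end{equation}
For $0<\mu\le1$, with constants that also depend on $\mu$, we have in the collar
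\begin{equation}\label{kernel}
e^{-\mu\delta/\e}\beta^2\le Ce^{-c\tau/\e}\Big(\e^2+\e^{1-N}\int_{\pO}e^{-c|y-y'|/\e}|\nu(y)-\nu(y')|^2\,d\cH^{N-1}(y')\Big).
\end{equation}
Finally, with constants of the same kind,
\begin{equation}\label{total}
\e+\frac1{\e^2}\int_\Omega e^{-\mu\delta/\e}\beta^2+\frac1\e\int_{\pO}\beta^2\le C\omega_\e .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{X} follows from $|\nabla_xp_x|\le2p_x/\e$ and the identities
\begin{gather*}
1-|X|^2=\int_{\pO}|\nu-X(x)|^2p_x=\frac12\iint|\nu(y')-\nu(y'')|^2p_x(y')p_x(y''),\\
\nabla X=\int_{\pO}(\nu-X(x))\otimes\nabla_xp_x .
\end{gather*}
Jensen's inequality gives $|X-\nu(y)|\le\beta$. So $\max\{V\cdot X,1\}$ differs from $V(y)\cdot\nu(y)$ by at most $C\beta$, and its gradient is at most $C+C\beta/\e$. With \eqref{grad tau}, this proves \eqref{rho}.

Integrating over an $\e$-ball around a boundary point nearest to $x$, we see that $p_x(y')\le C\e^{1-N}e^{-(|x-y'|-\delta)/\e}$. Since $|x-y'|\ge\delta$,
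\[
e^{-\mu\delta/\e}p_x(y')\le C\e^{1-N}e^{-\mu|x-y'|/\e}.
\]
As $|x-y'|\ge c(\tau+|y-y'|)$, we obtain \eqref{kernel}.

In a chart, split a translation of length less than $R\e$ into $CR$ equal steps. The triangle inequality in $L^2$ gives $\omega_{R\e}\le CR\,\omega_\e$ for $1\le R\le r_0/\e$, where $r_0$ depends on $\Omega$. Since $\nu$ is not locally constant, $\omega_{r_0}>0$, and so $\omega_\e\ge c\e$. Now \eqref{total} follows by integrating \eqref{kernel}. Pairs with $|y-y'|>r_0$ and points outside the collar contribute exponentially small terms.
\end{proof}

\section{A Boundary Layer Estimate}\label{sec layer}

In this section $g$ is any function in $H^{1/2}(\pO)$ with $g_-\le g\le b$. We write
\[
e_\e(u):=\e^{-2}W(u)+|\nabla u|^2,\qquad E_\e(u):=\int_\Omega e_\e(u).
\]

\subsection{A Weighted Inequality}

Fix $\lambda_1\in(\lambda,1)$. For $0<\mu\le1$, set
\[
Q:=Ae^{-\mu\delta/\e},\qquad h:=C_W-Q\ge\eta_0 .
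\]
For $\e\le c\mu$ we have $|\nabla h|\le2\mu Q/\e$.

\begin{lemma}\label{lem hardy}
For small $\e$ and all nonnegative $\zeta\in W^{1,1}_0(\Omega)$,
\begin{gather}
\frac1\e\int_\Omega Q\zeta\le C\int_\Omega|\nabla\zeta|,\label{hardy0}\\
\int_\Omega\zeta X\cdot\nabla h\le\lambda_1\int_\Omega h|\nabla\zeta|+C\int_\Omega\zeta\Big(1+\frac{Q\beta}\e\Big).\label{hardy}
\end{gather}
Here $C$ and the threshold for $\e$ may depend on $\mu$.
\end{lemma}

\begin{proof}
Integration along the segments of the collar gives $\int_{\pO}\zeta\circ\Phi_t\le C\int_\Omega|\nabla\zeta|$ for all $t<\tau_0$. Using Poincar\'e's inequality outside the collar, we obtain
\begin{equation}\label{tail}
\frac1\e\int_{\{\tau>T\e\}}Q\zeta\le Ce^{-cT}\int_\Omega|\nabla\zeta|\quad\text{for }0\le T\le\frac{\tau_0}{2\e}.
\end{equation}
The case $T=0$ is \eqref{hardy0}.

Let $t:=T\e$, with $T$ so large that $Q\le\eta_0\le H$ on $\{\tau\ge t\}$. Apply the divergence theorem to $\zeta(H-Q)X$ in $\{\tau<t\}$. By \eqref{H1} and \eqref{X},
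\[
\int_{\{\tau<t\}}\zeta X\cdot\nabla h\le\lambda\int_{\{\tau<t\}}h|\nabla\zeta|+\int_{\{\tau=t\}}H\zeta+C_T\int_\Omega\zeta\Big(1+\frac{Q\beta}\e\Big).
\]
Inequality \eqref{H2} for $\zeta\circ\Phi_t$ gives
\[
\int_{\{\tau=t\}}H\zeta\le(1+Ct)\lambda C_W\int_{\{\tau>t\}}|\nabla\zeta|+C\int_\Omega\zeta ,
\]
and $C_W\le(1+Ce^{-cT})h$ on $\{\tau>t\}$. The integral of $\zeta|\nabla h|$ over $\{\tau>t\}$ is controlled by \eqref{tail}. We conclude by taking first $T$ large and then $\e$ small.
\end{proof}

Let $C_1$ be such that $\Psi(C_W-\Psi)\le C_1\eta_0W$ on $[a,b]$. We now fix $\mu$ so small that
\begin{equation}\label{mu}
\lambda_2:=2C_1\mu+\lambda_1(1+2C_1\mu)<1,\qquad2\mu\delta\le c_0\tau\ \text{ in }\Omega,
\end{equation}
and we set $\ell:=\e^{-2}e^{-\mu\delta/\e}\beta^2$.

\subsection{The Calibration}

Let $u\in H^1(\Omega;[a,b])$ with $\tr u=g$. Define
\begin{gather*}
S_u:=\{\Psi(u)>Q\},\qquad\hat u:=\max\{u,\Psi^{-1}(Q)\},\qquad\xi_u:=\nabla u-\e^{-1}w(u)X,\\
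r(u):=e_\e(u)+\dv\big(\e^{-1}\Psi(\hat u)X+M(\hat u)Y\big).
\end{gather*}
Since $\tr\hat u=g$, the divergence theorem gives
\begin{equation}\label{identity}
E_\e(u)-\frac1\e\int_{\pO}\Psi(g)=\int_\Omega r(u)+\int_{\pO}j,\qquad j:=M(g)\,Y\cdot\nu-\frac{\Psi(g)}\e(1-X\cdot\nu).
\end{equation}
On $\pO$ we have $\beta^2=2(1-X\cdot\nu)$ and
\[
Y\cdot\nu-\kappa_\e=(X\cdot\nu-1)\dv X-\nu\cdot((X-\nu)\cdot\nabla)X .
\]
Therefore
\begin{equation}\label{j}
|Y\cdot\nu-\kappa_\e|+|j-\kappa_\e M(g)|\le C\beta^2/\e .
\end{equation}

\begin{proposition}\label{prop coercive}
Almost everywhere in $\Omega\setminus S_u$,
\begin{equation}\label{outside}
\tfrac12|\xi_u|^2-C\ell\le r(u)\le2|\xi_u|^2+C\ell .
\end{equation}
Moreover, there is $\eta_*>0$ such that, if $\|u-b\|_{L^1}\le\eta_*$, then
\begin{equation}\label{coercive}
\int_Kr(u)\ge c\int_K|\xi_u|^2+c\int_{S_u}e_\e(u)-C\int_K\ell
\end{equation}
for every measurable set $K$ with $S_u\subseteq K\subseteq\Omega$.
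\end{proposition}

\begin{proof}
\textbf{Step 1:} Outside $S_u$ we have $\hat u=u$. Using $\Psi'=-2w$ and $wM'=-\Psi$, we compute
\[
r(u)=|\xi_u|^2+\frac{W(u)}{\e^2}(1-|X|^2)+\frac{\Psi(u)}\e(\dv X-X\cdot Y)+M'(u)\,\xi_u\cdot Y+M(u)\dv Y .
\]
By \eqref{X}, $|Y|\le C\beta/\e$ and
\begin{align*}
\dv X-X\cdot Y&=(1-|X|^2)\dv X+\tfrac12X\cdot\nabla|X|^2=O(\beta^2/\e),\\
\dv Y&=(\dv X)^2-\textstyle\sum_{i,j}\partial_iX_j\,\partial_jX_i=O(\beta^2/\e^2).
\end{align*}
By Proposition \ref{prop flow}, each of $W(u)$, $\Psi(u)$, $M(u)$, $M'(u)^2$ is at most $CQ$ outside $S_u$. Young's inequality gives \eqref{outside}.

\textbf{Step 2:} On $S:=S_u$ we have $\Psi(\hat u)=Q$, so that $M(\hat u)+\e|\nabla M(\hat u)|\le CQ$. Hence
\begin{equation}\label{inside}
r(u)\ge e_\e(u)-\e^{-1}X\cdot\nabla h-C\e^{-2}Q\beta\quad\text{on }S.
\end{equation}
Define
\begin{equation}\label{zeta}
\zeta:=(\Psi(u)-Q)^+/h\in H^1_0(\Omega;[0,1]).
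\end{equation}
On $S$ we have $1-\zeta=(C_W-\Psi(u))/h$, and thus
\begin{equation}\label{1-zeta}
(1-\zeta)Q\le(1-\zeta)\Psi(u)\le C_1W(u).
\end{equation}
Also $h\nabla\zeta=\nabla\Psi(u)+(1-\zeta)\nabla h$ on $S$, and $|\nabla\Psi(u)|\le\e e_\e(u)$. It follows that, on $S$,
\begin{equation}\label{grad zeta}
(1-\zeta)|\nabla h|\le2C_1\mu\,\e e_\e(u),\qquad h|\nabla\zeta|\le(1+2C_1\mu)\,\e e_\e(u).
\end{equation}
Let $P:=\int_Se_\e(u)$. In \eqref{inside} write $\nabla h=\zeta\nabla h+(1-\zeta)\nabla h$. By \eqref{hardy}, \eqref{grad zeta}, and \eqref{mu},
\[
\int_Sr(u)\ge(1-\lambda_2)P-\frac C{\e^2}\int_SQ\beta-\frac C\e\int_\Omega\zeta .
\]

\textbf{Step 3:} We estimate the last two terms. By \eqref{hardy0}, \eqref{1-zeta}, and \eqref{grad zeta}, $\e^{-2}\int_SQ\le CP$. Therefore
\[
\e^{-2}\int_SQ\beta\le CP^{1/2}\Big(\int_S\ell\Big)^{1/2}.
\]
On $\{\zeta\le1/2\}$ we have $\zeta\le CW(u)\chi_S$ by \eqref{1-zeta}. The set $\{\zeta>1/2\}$ has measure at most $C\|u-b\|_{L^1}$. The inequalities of H\"older and Sobolev then give
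\[
\frac1\e\int_\Omega\zeta\le C\e P+\frac C\e\eta_*^{1/N}\int_\Omega|\nabla\zeta|\le C(\e+\eta_*^{1/N})P .
\]
For small $\eta_*$ and $\e$ we conclude that $\int_Sr(u)\ge cP-C\int_S\ell$. Since $|\xi_u|^2\le2e_\e(u)$, this and \eqref{outside} prove \eqref{coercive}.
\end{proof}

\subsection{A Comparison Function}

Let $g^t(y)$ be the mean of $g$ over $\pO$ with weight $(1-|y-\cdot|/t)^+$. Then
\begin{equation}\label{gt}
|\nabla_{y,t}\,g^t(y)|^2\le Ct^{-N-1}\int_{\pO\cap B(y,t)}|g-g(y)|^2 .
\end{equation}
Let $\chi_0$ be a cut-off function equal to $1$ on $[0,\tau_0/2]$ and to $0$ near $\tau_0$. Define
\[
G:=b+\chi_0(\tau)\big(g^{\min\{\tau,\e\}}(y)-b\big),\qquad\bar u:=z(G,\rho/\e),\qquad\ell_g:=e^{-\mu\delta/\e}|\nabla G|^2 .
\]
Both $G$ and $\bar u$ belong to $H^1(\Omega)$, have trace $g$, and equal $b$ outside the collar. Integrating \eqref{gt}, we get
\begin{equation}\label{lg}
\int_\Omega\ell_g\le C[g]_\e^2+C\e .
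\end{equation}

\begin{proposition}\label{prop ubar}
We have $\Psi(\bar u)\le Q$, $\|\bar u-b\|_{L^1}\le C\e$, and
\begin{equation}\label{rbar}
|\xi_{\bar u}|^2+|r(\bar u)|\le C(\ell+\ell_g).
\end{equation}
If $u\in H^1(\Omega;[a,b])$, $\tr u=g$, and $\|u-b\|_{L^1}\le\eta_*$, then, for $T\ge1$ and $T\e<\tau_0$,
\begin{gather}
E_\e(u)-E_\e(\bar u)\ge-C\int_{\{u\ne\bar u\}}(\ell+\ell_g),\label{relative}\\
[g]_\e^2\le C\int_\Omega(|\xi_u|^2+\ell),\label{g lower}\\
\frac1{\e^2}\int_{\{\tau<T\e\}}|u-\bar u|^2\le C_T\int_\Omega(|\xi_u|^2+\ell+\ell_g).\label{strip}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{tau0}, $\Psi(G)\le A$. Since $\rho\ge\tau$, Proposition \ref{prop flow} and \eqref{mu} give $\Psi(\bar u)\le Q$, and hence the $L^1$ bound. Moreover,
\[
\xi_{\bar u}=\partial_\alpha z\,\nabla G+\e^{-1}w(\bar u)(\nabla\rho-X).
\]
So \eqref{rbar} follows from Proposition \ref{prop flow}, \eqref{rho}, \eqref{mu}, and \eqref{outside}.

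By \eqref{identity}, $E_\e(u)-E_\e(\bar u)$ is the integral of $r(u)-r(\bar u)$ over $\{u\ne\bar u\}$. This set contains $S_u$. Thus \eqref{coercive} and \eqref{rbar} give \eqref{relative}.

In $\{\tau<T\e\}$ let $\widetilde G:=z(u,-\rho/\e)$. This function has trace $g$ on $\pO$, and
\[
\nabla\widetilde G=\partial_\alpha z\,\big(\nabla u-\e^{-1}w(u)\nabla\rho\big),\qquad\text{so that}\quad|\nabla\widetilde G|^2\le C_T(|\xi_u|^2+\ell).
\]
Cover $\{\tau<\e\}$, in collar coordinates, by boxes of size comparable to $\e$ with bounded overlap. The scale-invariant $H^{1/2}$ trace inequality for $\widetilde G$ in these boxes gives \eqref{g lower}. Finally, $|u-\bar u|\le C_T|\widetilde G-G|$, and $\widetilde G-G$ vanishes on $\pO$. Poincar\'e's inequality along the segments of the collar gives \eqref{strip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm estimate}]
By \eqref{j} and \eqref{total}, $\int_{\pO}j=\int_{\pO}\kappa_\e M(g)+O(\omega_\e)$. For the upper bound, use \eqref{identity} for $\bar u$, together with \eqref{rbar}, \eqref{lg}, and \eqref{total}. For the lower bound, use \eqref{identity}, \eqref{coercive} with $K=\Omega$, \eqref{g lower}, and \eqref{total}.
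\end{proof}

\section{A Cell Problem in a Wedge}\label{sec wedge}

\subsection{The Edge Energy}

Since $W''$ is bounded, $v\mapsto\mathcal R(U_0+v)$ is continuous in $H^1\cap W^{1,1}(\Sigma_\theta)$. So the infimum defining $\Theta$ may be taken over $v\in H^1_0\cap W^{1,1}(\Sigma_\theta)$.

\begin{proposition}\label{prop strict}
If $\theta\ne\pi$ and $a<\alpha<b$, then $\Theta(\theta,\alpha)<(\theta-\pi)M(\alpha)$.
\end{proposition}

\begin{proof}
For $t<cR$, the curve at distance $t$ from $\partial\Sigma_\theta$ has length $2\sqrt{R^2-t^2}+kt$ in $\Sigma_\theta\cap B_R$. Here $k=-2\cot(\theta/2)$ if $\theta<\pi$, and $k=\theta-\pi$ if $\theta>\pi$. By the coarea formula and \eqref{moments}, $\mathcal R(U_0)=kM(\alpha)$. If $\theta<\pi$, then $k<\theta-\pi$. If $\theta>\pi$, then $U_0=z_\alpha(|x|)$ in an open sector. There $2\Delta U_0-W'(U_0)=2z_\alpha'(|x|)/|x|\ne0$, so $U_0$ is not a minimizer.
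\end{proof}

In the rest of this section we assume the hypotheses of Theorem \ref{thm edges}, and we build $G$, $\bar u$, $j$, $\ell_g$ from the datum $g_\e$. Define measures on $\overline\Omega$ by
\begin{align*}
\Pi_\e(K)&:=\int_{K\cap\Omega}r(\bar u)+\int_{K\cap\pO}j,\\
\Lambda_\e(K)&:=\int_{K\cap\Omega}(\ell+\ell_g)+\frac1\e\int_{K\cap\pO}\beta^2 .
\end{align*}
By \eqref{identity}, \eqref{data}, \eqref{j}, and \eqref{rbar},
\begin{equation}\label{Pi}
\cF_\e^{(2)}(\bar u)=\Pi_\e(\overline\Omega)+o(1),\qquad\big|\Pi_\e-\kappa_\e M(g_\e)\,\cH^{N-1}|_{\pO}\big|\le C\Lambda_\e .
\end{equation}
For a ball $B$, let
\[
I_\e(B):=\inf\{E_\e(\bar u+v)-E_\e(\bar u):\ v\in H^1_0(\Omega\cap B)\}\le0 .
\]

\subsection{Concentration on the Edges}

We use the fine properties of $BV$ functions from \cite[Chapter 3]{AFP}. Fix a finite atlas, and let $\sigma$ be the sum of the measures $|D\nu|$, transported from the charts to $\pO$. The set $J$ is countably $\cH^{N-2}$-rectifiable. On $J$, the measure $\sigma$ is comparable to $|\nu^+-\nu^-|\cH^{N-2}$, where $\nu^\pm$ are the one-sided limits. The fact that squared differences of a $BV$ function detect only its jumps, used in Step 2 below, appears in \cite{P}.

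\begin{lemma}\label{lem BV}
Uniformly over Borel sets $K\subseteq\overline\Omega$,
\begin{equation}\label{domination}
\Lambda_\e(K)+|\Pi_\e|(K)\le C\int e^{-c\dist(y,K)/\e}\,d\sigma(y)+o(1).
\end{equation}
For every $\varphi\in C(\overline\Omega)$,
\begin{equation}\label{weak}
\limsup_{\e\to0^+}\Big(\int|\varphi|\,d\Lambda_\e+\Big|\int\varphi\,d\Pi_\e-\int\varphi M(g)\,d\kappa^d\Big|\Big)\le C\int_J|\varphi|\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lg}, the contribution of $\ell_g$ is $o(1)$. Pairs $y,y'$ at a fixed positive distance contribute $o(1)$ in \eqref{kernel}. We may thus work in a compact part of one chart, and regard $\nu$ as a function of $x'\in\R^{N-1}$.

\textbf{Step 1:} If $x\in K$ lies in the collar, then $\dist(y(x),K)\le C\tau(x)$. Moreover, $\e|\kappa_\e(y)|\le C\int_{\pO}|\nu-\nu(y)|p_y$. Let $\psi:=e^{-c'\dist(\cdot,K)/\e}$, with $c'$ small. By \eqref{kernel}, $\Lambda_\e(K)+\int_{K\cap\pO}|\kappa_\e|$ is bounded, up to $o(1)$, by
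\[
C\int e^{-c|k|}\int\psi(x')\frac{|\nu(x'+\e k)-\nu(x')|}\e\,dx'\,dk\le C\int|k|e^{(Cc'-c)|k|}\,dk\int\psi\,d|D\nu| .
\]
With \eqref{Pi}, this proves \eqref{domination}. It also shows that $\kappa_\e$ is bounded in $L^1(\pO)$.

\textbf{Step 2:} Let $v$ be a $BV$ function of one variable with $|v|\le1$. Then
\[
\int|\varphi(s)|\frac{|v(s+\e)-v(s)|^2}\e\,ds\le\int\Big(\max_{[t-\e,t]}|\varphi|\Big)\min\{2,|Dv|([t-\e,t+\e])\}\,d|Dv|(t).
\]
The integrand on the right tends to zero except at the jumps of $v$. By slicing \cite[Theorem 3.108]{AFP} and dominated convergence,
\[
\limsup_{\e\to0^+}\int|\varphi(x')|\frac{|\nu(x'+\e k)-\nu(x')|^2}\e\,dx'\le C|k|\int_J|\varphi|\,d\sigma .
\]
Integrating in $k$ and using \eqref{kernel}, we obtain the bound on $\Lambda_\e$ in \eqref{weak}.

\textbf{Step 3:} In the chart,
\[
\kappa_\e\,d\cH^{N-1}=\sum_{i<N}T_i(\nu)\cdot\partial_iX\,dx',\qquad T_i(\nu):=\nu_N^{-1}(e_i-\nu_i\nu),
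\]
where $X|_{\pO}$ is viewed as a function of $x'$. Let $n_\e:=\nu*\phi_\e$, with $\phi_\e$ a standard even mollifier. Since $p_y\ge c\e^{1-N}$ on $B(y,C\e)$, we have $|n_\e-\nu|+\e|\nabla n_\e|\le C\beta$.

Let $\varphi\in C_c^1$. We replace $T_i(\nu)$ by $T_i(n_\e)$ and then, integrating by parts, $X$ by $n_\e$. This gives
\[
\int_{\pO}\varphi\kappa_\e=\sum_{i<N}\int\big((\varphi T_i(n_\e))*\phi_\e\big)\cdot dD_i\nu+O\Big(\int|\varphi|\,d\Lambda_\e\Big)+o(1).
\]
The integrand is bounded by $C|\varphi|+o(1)$. It converges to $\varphi T_i(\nu)$ at each Lebesgue point of $\nu$, hence $|\widetilde D\nu|$-a.e. The chain rule gives $\nu\cdot\widetilde D_i\nu=0$, so that $\sum_iT_i(\nu)\cdot\widetilde D_i\nu=\kappa^d$. Therefore
\[
\limsup_{\e\to0^+}\Big|\int_{\pO}\varphi\kappa_\e-\int\varphi\,d\kappa^d\Big|\le C\int_J|\varphi|\,d\sigma .
\]
In particular, $\kappa^d$ does not depend on the chart. By density the inequality holds for continuous test functions, and we apply it to $\varphi M(g)$. Since $|\kappa_\e|\le C/\e$, \eqref{data} allows us to replace $M(g)$ by $M(g_\e)$ in the first integral. We conclude by \eqref{Pi}.
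\end{proof}

\subsection{Blow-Up}

Let $\gamma_N$ be the volume of the unit ball of $\R^{N-2}$, with $\gamma_2:=1$.

\begin{lemma}\label{lem blowup}
Every sequence $\e\to0^+$ has a subsequence along which the following holds. There are measurable functions $\Theta_1,\Theta_2$ on $J$ such that, for $\cH^{N-2}$-a.e.\ $y\in J$,
\begin{gather}
\Theta_1+\Theta_2=\Theta(\theta,g),\qquad|\Theta_1|+|\Theta_2|\le C|\nu^+-\nu^-|,\label{Theta}\\
\lim_{R\to\infty}\limsup_{\e\to0^+}\Big(\Big|\frac{\Pi_\e(B(y,R\e))}{\gamma_N(R\e)^{N-2}}-\Theta_1(y)\Big|+\Big|\frac{I_\e(B(y,R\e))}{\gamma_N(R\e)^{N-2}}-\Theta_2(y)\Big|\Big)=0 .\label{density}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1:} The measure $\pi_\e:=\ell_g\,dx+\e^{-1}|g_\e-g|\cH^{N-1}|_{\pO}$ has total mass $o(1)$. Up to a null set, $J$ is a countable union of bi-Lipschitz images $J_k$ of compact subsets of $\R^{N-2}$. By Fubini's theorem,
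\[
\int_{J_k}\e^{2-N}\pi_\e(B(y,R\e))\,d\cH^{N-2}(y)\le C_kR^{N-2}\pi_\e(\overline\Omega)\to0 .
\]
So, along a subsequence, $\e^{2-N}\pi_\e(B(y_0,R\e))\to0$ for all $R$ and a.e.\ $y_0\in J$. Fix such a point, set $\alpha:=g(y_0)$ and $\Sigma:=\Sigma_{\theta(y_0)}$, and rescale by $x\mapsto(x-y_0)/\e$.

The rescaled graphs converge locally uniformly to $\partial\Sigma\times\R^{N-2}$, and their normals converge locally in measure. Their area in $B_R$ is at most $CR^{N-1}$. Hence $X$ converges locally uniformly, with its derivatives, to the averaged normal of the wedge for $\e=1$. The rescaled collar coordinates converge locally uniformly to those given by the constant field $V(y_0)$. By \eqref{grad tau}, $\nabla\tau$ converges locally in measure. The same is then true of $\nabla\rho$, and $\beta^2$ converges to $2(1-X\cdot\nu(y))$. By the choice of $y_0$ and the continuity of $g$, the rescaled $G-\alpha$ and its gradient tend to zero in $L^2_{\rm loc}$.

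We keep the same letters for the limits. They are invariant along the edge, so we regard them as functions on $\Sigma$. The rescaled $\bar u$ and its gradient, extended by zero, converge in $L^2_{\rm loc}$ to $\bar U:=z_\alpha(\rho)$ and its gradient. Consequently,
\[
\e^{2-N}\Pi_\e(B(y_0,R\e))\to(\Pi\otimes\mathcal L^{N-2})(B_R),
\]
and likewise for $\Lambda_\e$. Here $\Pi$ and $\Lambda$ are the measures on $\overline\Sigma$ given by the same formulas, with $\e=1$ and $\ell_g=0$.

\textbf{Step 2:} The normal is constant on each face of the wedge. So the limit of \eqref{kernel} gives
\begin{equation}\label{decay}
e^{-\mu\delta}\beta^2\le C|\nu^+-\nu^-|^2e^{-c|x|},\qquad x\in\overline\Sigma .
\end{equation}
By \eqref{Pi} and \eqref{X}, $\Lambda(\overline\Sigma)+|\Pi|(\overline\Sigma)\le C|\nu^+-\nu^-|$. The assertions on $\Theta_1(y_0):=\Pi(\overline\Sigma)$ follow by dominated convergence.

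We claim that $\Theta_1=\mathcal R(\bar U)$. By the divergence theorem,
\begin{align*}
\Pi(\overline\Sigma\cap B_R)={}&\int_{\Sigma\cap B_R}e_1(\bar U)-2R\,\Psi(\alpha)\\
&+\int_{\Sigma\cap\partial B_R}\big(\Psi(\bar U)X+M(\bar U)Y\big)\cdot\frac xR\,d\cH^1 .
\end{align*}
Since $\nu(y)\cdot y=0$ on the boundary of a cone, $|X\cdot x|\le C\delta+R\beta$. Also $|Y|\le C\beta$ and $\Psi(\bar U)+M(\bar U)\le Ce^{-\mu\delta}$. By \eqref{decay}, the last integral is $O(1/R)$, and the claim follows.

Next we compare $\bar U$ with $U_0$. Let $c'$ be small. In $\{\delta\le c'|x|\}$ the point $y(x)$ lies on the face nearest to $x$. There $\delta=\tau\,V(y_0)\cdot\nu(y)$ and $\nabla\delta=\nu(y)$, and so
\[
|\rho-\delta|+|\nabla\rho-\nabla\delta|\le C(1+\tau)\beta\le Ce^{-c|x|}.
\]
In $\{\delta>c'|x|\}$, the functions $b-\bar U$ and $b-U_0$ decay exponentially with their gradients. Thus $\bar U-U_0\in H^1_0\cap W^{1,1}(\Sigma)$, and
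\begin{equation}\label{Theta2}
\Theta_2:=\Theta(\theta,\alpha)-\Theta_1=\inf_v\int_\Sigma\big(e_1(\bar U+v)-e_1(\bar U)\big)\in[-\infty,0].
\end{equation}
The infimum is the same over $C_c^\infty(\Sigma)$ and over $H^1_0\cap W^{1,1}(\Sigma)$.

\textbf{Step 3:} Write the points of the wedge as $(x,x'')\in\Sigma\times\R^{N-2}$. Test the rescaled $I_\e$ with $v(x)\chi(x''/R)$, where $v\in C_c^\infty(\Sigma)$ and $\chi$ is a cut-off function in the unit ball of $\R^{N-2}$. The derivatives in $x''$ cost $O(R^{N-4})$. Letting $\e\to0^+$, $R\to\infty$, and $\chi\uparrow1$, and then optimizing in $v$, we find
\[
\limsup_{R\to\infty}\limsup_{\e\to0^+}\frac{I_\e(B(y_0,R\e))}{\gamma_N(R\e)^{N-2}}\le\Theta_2 .
\]
By \eqref{relative}, $I_\e\ge-C\Lambda_\e$ on these balls. Hence $\Theta_2\ge-C|\nu^+-\nu^-|$.

Conversely, take minimizers $v_\e$ for $I_\e(B(y_0,R\e))$ with $|v_\e|\le b-a$. Rescaled and extended by zero, they are bounded in $H^1_0(B_R)$, and every weak limit vanishes outside the wedge. We use lower semicontinuity and then \eqref{Theta2} on almost every slice $\Sigma\times\{x''\}$. This gives
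\[
\liminf_{\e\to0^+}\e^{2-N}I_\e(B(y_0,R\e))\ge\gamma_NR^{N-2}\Theta_2 ,
\]
which proves \eqref{density}. The quotients in \eqref{density} are Borel functions of $y$, so $\Theta_1$ and $\Theta_2$ are measurable.
\end{proof}

\begin{lemma}\label{lem cover}
Along the subsequence of Lemma \ref{lem blowup},
\begin{equation}\label{ubar limit}
\cF^{(2)}_\e(\bar u)\to\int_{\pO}M(g)\,d\kappa^d+\int_J\Theta_1\,d\cH^{N-2}.
\end{equation}
Moreover, for each small $\eta>0$ there is $\eta'\in(0,\eta]$ with the following property. For all large $R_*$, and then all small $\e$, there are finitely many disjoint balls $B_i=B(y_i,R_i\e)$ with $y_i\in J$ and $R_*\le R_i\le C(\eta,R_*)$, such that
\begin{gather}
\eta'\sum_is_i+\Big|\sum_iI_\e(B_i)-\int_J\Theta_2\,d\cH^{N-2}\Big|\le C\eta,\label{cover1}\\
\Lambda_\e\Big(\overline\Omega\setminus\bigcup_{i\in\mathcal I}B_i'\Big)\le C\eta+C\sum_{i\notin\mathcal I}s_i\quad\text{for every set of indices }\mathcal I .\label{cover2}
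\end{gather}
Here $s_i:=\gamma_N(R_i\e)^{N-2}$ and $B_i':=B(y_i,(1-\eta')R_i\e)$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Choose $J_0\subseteq J$ with $\cH^{N-2}(J_0)<\infty$ and $\sigma(J\setminus J_0)<\eta$. Take $\eta'\le\eta$ with $\eta'\cH^{N-2}(J_0)\le\eta$. By \cite[3.2.18]{Fe}, $J_0$ is, up to a null set, a disjoint union of $(1+\eta')$-bi-Lipschitz images $\Upsilon(P)$ of compact sets $P\subset\R^{N-2}$. By the theorems of Lusin and Egorov, there is a finite disjoint union $J'\subseteq J_0$ of such images with three properties:
\begin{itemize}
\item $\sigma(J\setminus J')<2\eta$;
\item $\Theta_1$ and $\Theta_2$ are continuous on $J'$;
\item for each large integer $R$ and all $\e<\e(R)$, the sum in \eqref{density} is at most $\eta'$ on $J'$.
\end{itemize}

We construct disjoint balls centered in $J'$, with integers $R_i\ge R_*$ taken from a finite set independent of $\e$, such that
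\begin{equation}\label{packing}
\cH^{N-2}\Big(J'\setminus\bigcup_iB_i''\Big)+\sum_i\big|s_i-\cH^{N-2}(J'\cap B_i)\big|\le C\eta,
\end{equation}
where $B_i'':=B(y_i,(1-2\eta')R_i\e)$. If $N=2$, then $J'$ is finite and we put one ball at each point.

Let $N\ge3$. It suffices to treat one piece $\Upsilon(P)$. Take finitely many disjoint balls with rational radii that fill a fraction at least $1-\eta'$ of the unit cube of $\R^{N-2}$. Repeat them periodically and dilate, to get balls $D_i$ with centers $x_i$ and radii $(1+\eta')R_i\e$. We keep those with $x_i\in P$. Averaging over translations of the family, we can arrange that $\sum_i|D_i|\ge(1-\eta')|P|$. Since $P$ is compact, $\sum_i|D_i\setminus P|\to0$ as $\e\to0^+$.

Put $y_i:=\Upsilon(x_i)$. Then the balls $B_i$ are disjoint and $\Upsilon^{-1}(B_i)\subseteq D_i$. Also $\Upsilon^{-1}(B_i'')\supseteq P\cap D_i''$, where $D_i''$ is the concentric ball of radius $(1-3\eta')R_i\e$. The map $\Upsilon$ changes measures by a factor $1+O(\eta')$. This proves \eqref{packing}.

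By \eqref{packing}, \eqref{Theta}, and the properties of $J'$, we obtain \eqref{cover1} and
\begin{equation}\label{cover3}
\Big|\sum_i\Pi_\e(B_i)-\int_J\Theta_1\,d\cH^{N-2}\Big|\le C\eta .
\end{equation}

\textbf{Step 2:} Let $O$ be an open neighborhood of $J'$ with $\sigma(\overline O\setminus J')<\eta$. Let $0\le\varphi\le1$ be continuous, equal to $0$ near $J'$ and to $1$ outside $O$. By \eqref{weak}, for small $\e$,
\[
\int\varphi\,d\Lambda_\e+\Big|\int\varphi\,d\Pi_\e-\int M(g)\,d\kappa^d\Big|\le C\eta .
\]
Let $K:=(O\cap\overline\Omega)\setminus\bigcup_{i\in\mathcal I}B_i'$. For $i\in\mathcal I$, the ball $B_i''$ is at distance at least $\eta'R_*\e$ from $K$. So \eqref{domination} and \eqref{packing} give
\[
\Lambda_\e(K)+|\Pi_\e|(K)\le C\eta+C\sum_{i\notin\mathcal I}s_i+Ce^{-c\eta'R_*}+o(1).
\]
For large $R_*$, these two estimates prove \eqref{cover2}. Taking all indices in $\mathcal I$ and using \eqref{cover3} and \eqref{Pi}, we get \eqref{ubar limit} up to an error $C\eta$. Since $\eta$ is arbitrary, \eqref{ubar limit} follows.
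\end{proof}

\section{Second-Order $\Gamma$-Limit}\label{sec gamma}

By \eqref{data}, every family $u_\e\to b$ in $L^1(\Omega)$ satisfies
\begin{equation}\label{reduction}
\cF^{(2)}_\e(u_\e)\ge m_\e(g_\e)-\frac1\e\int_{\pO}\Psi(g_\e)-o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm main}]
For any smooth field $X$ and any $Z\in H^1(\Omega;\R^N)$, the divergence theorem gives
\begin{equation}\label{reilly}
\mathcal B(X,Z)=\int_{\pO}\big(Z\dv X-(Z\cdot\nabla)X\big)\cdot\nu .
\end{equation}
The form $\mathcal B$ is symmetric and continuous on $H^1$. By \eqref{reilly} and density, it depends only on the traces, and so it is a continuous form on $H^{1/2}(\pO;\R^N)$. If $\tr Z=\varphi\nu$, the right side of \eqref{reilly} is $\int_{\pO}\varphi\dv_{\pO}X$. This justifies \eqref{pairing}, and shows that $\int_{\pO}\kappa_\e M(g)=\mathcal B(\nu_\e,M(g)\nu)$.

Since $\nu\in H^{1/2}$, we have $\omega_\e\le[\nu]_\e^2\to0$. By Lemma \ref{lem normal},
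\[
\e^{-1}\|\nu_\e-\nu\|_{L^2(\pO)}^2+\e\|\nabla\nu_\e\|_{L^2(\pO)}^2\le C\omega_\e .
\]
We split the $H^{1/2}$ seminorm of $\nu_\e$ into the pairs at distance less than $\e$ and the others. This gives $|\nu_\e|_{H^{1/2}}^2\le C|\nu|_{H^{1/2}}^2+C\omega_\e$. Hence $\nu_\e\rightharpoonup\nu$ in $H^{1/2}$. As $|\kappa_\e|\le C/\e$, it follows from \eqref{data} that
\[
\int_{\pO}\kappa_\e M(g_\e)\to\langle\kappa,M(g)\rangle .
\]
By \eqref{reduction}, Theorem \ref{thm estimate}, and its proof, we have $\bar u\to b$ and, for all $u_\e\to b$,
\begin{align*}
\cF^{(2)}_\e(u_\e)&\ge\langle\kappa,M(g)\rangle+c[g_\e]_\e^2-o(1),\\
\cF^{(2)}_\e(\bar u)&\le\langle\kappa,M(g)\rangle+C[g_\e]_\e^2+o(1).
\end{align*}
Both implications follow. If $g_\e=g$, then $[g]_\e\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm edges}]
The last assertion is Proposition \ref{prop strict}. Let $u$ be a minimizer for $m_\e(g_\e)$ with values in $[a,b]$, and let $\zeta$ be as in \eqref{zeta}. By \eqref{identity}, \eqref{rbar}, and \eqref{domination}, $\int_\Omega r(u)\le\int_\Omega r(\bar u)\le C$. So \eqref{coercive} gives
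\begin{equation}\label{apriori}
\int_\Omega|\xi_u|^2+\int_{S_u}e_\e(u)\le C .
\end{equation}
By \eqref{grad zeta}, $\int_\Omega\zeta\le C\e$. Since $\Psi(u)\le Q+C_W\zeta$, we get $u\to b$ in $L^1(\Omega)$. It therefore suffices to show that $\cF_\e^{(2)}(u)$ converges to the right side of \eqref{edge formula}. In view of \eqref{Theta} and \eqref{ubar limit}, we must prove that, along the subsequence of Lemma \ref{lem blowup},
\begin{equation}\label{goal}
E_\e(u)-E_\e(\bar u)\to\int_J\Theta_2\,d\cH^{N-2}.
\end{equation}
Fix $\eta$, and take $\eta'$ and the balls $B_i$ from Lemma \ref{lem cover}.

\textbf{Step 1} (limsup inequality)\textbf{:} Add to $\bar u$ the minimizers for $I_\e(B_i)$. The balls are disjoint and lie within distance $O(\e)$ of $\pO$, so the resulting function is admissible. By \eqref{cover1},
\[
E_\e(u)-E_\e(\bar u)\le\sum_iI_\e(B_i)\le\int_J\Theta_2\,d\cH^{N-2}+C\eta .
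\]

\textbf{Step 2} (choice of good balls)\textbf{:} Let $v:=u-\bar u$. For $T\ge1$, let $\mathcal N$ be the measure with density
\[
|\xi_u|^2+e_\e(u)\chi_{S_u}+\ell+\ell_g+\e^{-2}v^2\chi_{\{\tau<T\e\}} .
\]
By \eqref{apriori} and \eqref{strip}, $\mathcal N(\Omega)\le C_T$ for some $C_T\ge1$. Put $L:=C_T/\eta$ and $\mathcal I:=\{i:\mathcal N(B_i)\le Ls_i\}$. Then $\sum_{i\notin\mathcal I}s_i\le\eta$.

Let $i\in\mathcal I$. Since $w$ is Lipschitz, \eqref{rbar} gives
\[
|\nabla v|^2\le C(|\xi_u|^2+\ell+\ell_g+\e^{-2}v^2).
\]
Outside $S_u$ we have $v^2\le CQ$. On $S_u\cap\{\zeta\le1/2\}$ we have $v^2\le C\Psi(u)\le CW(u)$, by \eqref{1-zeta}. The function $\zeta$, extended by zero, vanishes on a fixed fraction of $B_i$. By the Sobolev--Poincar\'e inequality and \eqref{grad zeta},
\[
|B_i\cap\{\zeta>1/2\}|\le C(\e Ls_i)^{N/(N-1)}\le CL^2\e^2s_iR_i^{1-1/(N-1)} .
\]
Finally, $\e^{-2}\int_{B_i\cap\{\tau>T\e\}}Q\le Ce^{-cT}s_iR_i$. Altogether,
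\[
\int_{\Omega\cap B_i}\Big(|\nabla v|^2+\frac{v^2}{\e^2}\Big)\le Cs_iR_i\Big(e^{-cT}+\frac L{R_*}+\frac{L^2}{R_*^{1/(N-1)}}\Big)\le(\eta')^2s_iR_i ,
\]
provided we choose first $T$ and then $R_*$ large.

\textbf{Step 3} (liminf inequality)\textbf{:} For $i\in\mathcal I$, the set $B_i\setminus B_i'$ contains at least $\eta'R_i/2$ disjoint spherical shells of width $\e$. On one of them the integral of $|\nabla v|^2+\e^{-2}v^2$ is at most $2\eta's_i$. Let $\chi_i$ be a cut-off function equal to $1$ inside this shell and to $0$ outside, with $|\nabla\chi_i|\le1/\e$. Let $\chi:=\sum_{i\in\mathcal I}\chi_i$.

The function
\[
e_\e(\bar u+v)+e_\e(\bar u)-e_\e(\bar u+\chi v)-e_\e(\bar u+(1-\chi)v)
\]
vanishes off the chosen shells. On them its modulus is at most $C(|\nabla v|^2+\e^{-2}v^2)$, because $W''$ is bounded. Therefore
\[
E_\e(u)-E_\e(\bar u)\ge\sum_{i\in\mathcal I}I_\e(B_i)+\big[E_\e(\bar u+(1-\chi)v)-E_\e(\bar u)\big]-C\eta'\sum_is_i .
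\]
The function $\bar u+(1-\chi)v$ takes values in $[a,b]$, tends to $b$ in $L^1$, and equals $\bar u$ on $B_i'$ for $i\in\mathcal I$. By \eqref{relative} and \eqref{cover2}, the bracket is at least $-C\eta$. Since $I_\e\le0$, \eqref{cover1} now gives
\[
E_\e(u)-E_\e(\bar u)\ge\int_J\Theta_2\,d\cH^{N-2}-C\eta .
\]
Letting $\e\to0^+$ and then $\eta\to0^+$, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\e^{-1}F_\e(u)\ge\int_\Omega|\nabla\Psi(u)|$. In a Lipschitz domain, the functional $f\mapsto|Df|(\Omega)+\int_{\pO}|\tr f-\Psi(g)|$ is lower semicontinuous in $L^1$. After truncation, and by Fatou's lemma, it follows that $\liminf\e^{-1}F_\e(u_\e)\ge\cF^{(1)}(u)$ whenever $u_\e\to u$ and $\tr u_\e=g_\e$. Here $\cF^{(1)}:=\infty$ outside $BV(\Omega;\{a,b\})$. Thus $\cF^{(2)}(u)=\infty$ for $u\ne b$.

Minimizers of $F_\e$ with values in $[a,b]$ are precompact in $L^1$, and $\limsup\e^{-1}\min F_\e\le\cF^{(1)}(b)$. So they converge to $b$. Hence $\min F_\e=\e^2m_\e(g_\e)$ for small $\e$, which gives \eqref{expansion}.
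\end{proof}

\section{Planar Domains}\label{sec plane}

Let $\Omega\subset\R^2$ be simply connected, and write $L(t):=\cH^1(\{\delta=t\}\cap\overline\Omega)$. We use the inequality of Sz.-Nagy \cite{SN}:
\begin{equation}\label{nagy}
D(t):=L(0)-2\pi t-L(t)\ge0\quad\text{for a.e. }0<t<\max\delta .
\end{equation}
It passes from smooth to Lipschitz domains by approximation and lower semicontinuity of the perimeter.

If $Z=|Z|(\cos\phi,\sin\phi)$ is a smooth field and $Y_Z:=Z\dv Z-(Z\cdot\nabla)Z$, then $Y_Z=|Z|^2(\partial_2\phi,-\partial_1\phi)$. Suppose that $Z\cdot V>0$ on $\pO$. Then $Z$ has the same winding number as the transversal field $V$, namely one. Hence
\begin{equation}\label{winding}
\int_{\pO}|Z|^{-2}\,Y_Z\cdot\nu=-2\pi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm plane}]
Let
\[
\mathcal S:=\e^{-1}\Psi(\alpha)\cH^1(\pO)-2\pi M(\alpha)-m_\e(\alpha).
\]
On $\pO$ we have $X\cdot V\ge1-C\e$. By \eqref{winding}, \eqref{j}, \eqref{X}, and \eqref{total}, $\int_{\pO}\kappa_\e=-2\pi+O(\omega_\e)$. Theorem \ref{thm estimate} then gives $\mathcal S\le C\omega_\e$.

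To prove $\mathcal S\ge c\omega_\e$, we dilate $\Omega$ by $1/\e$. This turns $E_\e$ and $\omega_\e$ into $E_1$ and $\omega_1$ without changing their values. From now on $\delta$, $L$, and $D$ refer to the dilated domain, and $\Omega_t:=\{x\in\Omega:\delta(x)<t\}$.

\textbf{Step 1:} Let $u_0:=z_\alpha(\delta)$. By the coarea formula, \eqref{moments}, and \eqref{nagy},
\[
E_1(u_0)\le\Psi(\alpha)L(0)-2\pi M(\alpha)-c\int_1^2D(t)\,dt+Ce^{-c/\e}.
\]
Let $\psi\in H^1_0(\Omega_4)$ be such that $\delta-\psi$ is harmonic in $\Omega_4$, and extend it by zero. Put $v:=\psi/z_\alpha'(\delta)$. By Poincar\'e's inequality, $\|v\|_{H^1}\le C\|\nabla\psi\|_{L^2}$. Since $2z_\alpha''=W'(z_\alpha)$, the first variation of $E_1$ at $u_0$ in the direction $v$ equals
\[
2\int\nabla\delta\cdot\nabla\psi=2\int|\nabla\psi|^2 .
\]
Using the competitor $u_0-sv$ with a small fixed $s>0$, truncated at $a$ and $b$, we obtain
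\begin{equation}\label{gain}
\mathcal G:=\int_1^2D(t)\,dt+\int|\nabla\psi|^2\le C\mathcal S+Ce^{-c/\e}.
\end{equation}

\textbf{Step 2:} Let $\mathcal U:=\{x\in\Omega:1<\delta(x)<2\}$. We claim that for each $x\in\mathcal U$ there is a unit vector $n$ such that
\begin{equation}\label{rigidity}
\int_{B(x,1/4)}|\nabla\delta-n|^2\le C\eta^2,\qquad\eta^2:=\int_{B(x,1)}|\nabla\psi|^2 .
\end{equation}
We may assume that $\eta$ is small. The function $f:=(\partial_1-i\partial_2)(\delta-\psi)$ is holomorphic in $B(x,1)$, and $\||f|-1\|_{L^2}\le\eta$ there. By Montel's theorem and the open mapping theorem, $f$ is uniformly close to a constant of modulus one in $B(x,3/4)$. So $\log f$ is holomorphic in this disk, and its real part is $O(\eta)$ in $L^2$. Hence $|f'|\le C\eta$ in $B(x,1/4)$, and \eqref{rigidity} follows.

\textbf{Step 3:} The domain satisfies a uniform cone condition with axis $V$, so $\nabla\delta\cdot V\ge c$ a.e.\ in $\Omega_4$. In collar coordinates the level sets of $\delta$ are therefore uniformly Lipschitz graphs. In particular, two points of $\mathcal U$ at bounded distance are joined in $\mathcal U$ by a path of bounded length.

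Take $\phi_0\in C_c^\infty(\R^2)$, $\phi_0\ge0$, equal to $1$ on a large fixed disk. Then $(\phi_0*(\chi_{\mathcal U}\nabla\delta))\cdot V\ge c$ in $\overline{\Omega_2}$. Let $Z$ be the smooth unit field obtained by normalizing this convolution. We apply \eqref{rigidity} along chains of overlapping disks. For each $x\in\overline{\Omega_2}$, this yields a unit vector $n$ such that $\nabla\delta-n$ is bounded by $C\|\nabla\psi\|_{L^2(B(x,C))}$ in $L^2$ of the part of $\mathcal U$ within a fixed large distance of $x$. The same quantity then bounds $|Z-n|+|\nabla Z|$ in $B(x,1)\cap\overline{\Omega_2}$. Summing over a cover with bounded overlap, we get
\begin{equation}\label{Z}
\int_{\mathcal U}|Z-\nabla\delta|^2+\int_{\Omega_2}|\nabla Z|^2+\int_{\pO}|\nabla Z|^2\le C\mathcal G .
\end{equation}

\textbf{Step 4:} We transfer this estimate to the boundary. Let
\[
I(t):=\int_{\{\delta=t\}}(1-Z\cdot\nabla\delta)\,d\cH^1=\frac12\int_{\{\delta=t\}}|Z-\nabla\delta|^2\,d\cH^1,
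\]
with $\nu$ in place of $\nabla\delta$ for $t=0$. Since $|Z|=1$, we have $\dv Y_Z=0$ and $\dv Z=Y_Z\cdot Z$. By \eqref{winding}, the flux of $Y_Z$ through almost every level set of $\delta$ in $\Omega_2$ is $-2\pi$. So, for $s=0$ and for a.e.\ $s\in(0,1)$, and for a.e.\ $t\in(1,2)$,
\begin{align*}
I(s)-I(t)&=L(s)-L(t)+\int_{\{s<\delta<t\}}\dv Z\\
&=D(t)-D(s)+\int_{\{s<\delta<t\}}Y_Z\cdot(Z-\nabla\delta).
\end{align*}
We integrate in $t$ and use \eqref{nagy} and \eqref{Z}, obtaining
\[
I(s)\le C\mathcal G+C\mathcal G^{1/2}\Big(\int_0^1I\Big)^{1/2}.
\]
Integration in $s$ gives $\int_0^1I\le C\mathcal G$, and then $I(0)\le C\mathcal G$. Consequently,
\[
\omega_1\le CI(0)+C\int_{\pO}|\nabla Z|^2\le C\mathcal G .
\]
In the original variables, \eqref{gain} now reads $\omega_\e\le C\mathcal S+Ce^{-c/\e}$. Since $\omega_\e\ge c\e$, we conclude that $\mathcal S\ge c\omega_\e$.

The argument bounds the energy of the competitors of Step 1 themselves, and these converge to $b$. Together with \eqref{reduction}, this gives the assertion on the $\Gamma$-limit.
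\end{proof}

\end{document}
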